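\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\I{\mathcal{I}}
\def\U{\mathcal{U}}
\def\Z{\mathcal{Z}}
\def\cR{\mathcal{R}}
\def\ra{\mathfrak{Rat}}
\newcommand{\FN}[1]{\mathcal{F}_{#1}^{\mathfrak{N}}}
\newcommand{\PN}[1]{\mathcal{P}_{#1}^{\mathfrak{N}}}
\newcommand{\FH}{\widehat{\mathcal{F}}_{7}^{\mathfrak{N}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Prym curves and Nikulin surfaces of genus 7]{A short proof of the structure theorem for Prym curves and Nikulin surfaces of genus 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farkas and Verra proved that the Prym moduli space $\cR_7$ is birational to a $\PP^7$-bundle over the moduli space of Nikulin surfaces of genus $7$, and that both spaces are unirational. We derive their theorem from one inequality: apart from its eight lines, a very general such surface in $\PP^5$ contains no irreducible curve of degree less than five. We also give an elementary proof that the moduli space of these surfaces becomes rational once a line is marked.
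\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Nikulin surface of genus $g$} we mean a triple $(S,C,e)$ as follows. The surface $S$ is a complex $K3$ surface, the class $e\in\Pic(S)$ satisfies $2e\equiv N_1+\cdots+N_8$ for disjoint smooth rational curves $N_i$, and $C$ is a nef class with $C^2=2g-2$ and $C\cdot N_i=0$. The lattice
$$\Lambda_g:=\mathbb Z\cdot C\oplus \mathfrak N, \qquad \mathfrak N:=\langle N_1,\ldots,N_8,e\rangle,$$
is required to be primitive in $\Pic(S)$. The class $e$ determines the curves $N_i$ as an unordered set. Let $\FN{g}$ be the moduli space of these triples, and let $\PN{g}$ be the space of Nikulin surfaces together with a curve $D\in|C|$. If $D$ is smooth, then $e_D:=e\otimes\OO_D$ has order two, so $[D,e_D]$ is a point of the moduli space $\cR_g$ of Prym curves. This gives two maps:
$$\xymatrix{ & \PN{g}\ar[dl]_{p_g}\ar@{-->}[dr]^{\chi_g} & \\ \FN{g} & & \cR_g }$$
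Our aim is a short proof of the main theorem of Farkas and Verra in \cite{FV2}, including the part which that paper takes from \cite{FV1}.

\begin{theorem}\label{main}
The map $p_7$ is a $\PP^7$-bundle over a dense open subset of $\FN{7}$, and $\chi_7:\PN{7}\dashrightarrow\cR_7$ is birational. Both $\FN{7}$ and $\cR_7$ are unirational.
\end{theorem}

In higher genus, $\cR_8$ and $\cR_9$ are uniruled \cite{FV2}, \cite{FV3}, and $\FN{8}$ is rational \cite{V}. Knutsen, Lelli-Chiesa and Verra \cite{KLV1} showed by degeneration that $\chi_g$ is also birational onto its image for every $g\geq 9$.

\vskip 4pt

Theorem \ref{main} comes with two refinements in \cite{FV2}, and we prove these as well. Let $\FH\rightarrow\FN{7}$ be the cover of degree $8$ obtained by marking one of the eight curves, always called $N_8$. Let $\ra_7$ be the moduli space of $7$-nodal rational curves. Birationally it is the quotient $\Sym^7(\PP^2)/PGL(2)$, where $\PP^2=\Sym^2(\PP^1)$.

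\begin{theorem}\label{nodal}
For a general point of $\FH$, the class $C-N_1-\cdots-N_7$ is represented by a smooth rational curve $R$. The seven divisors $N_1\cap R,\ldots,N_7\cap R$ of degree two on $R$ define a birational map $\FH\dashrightarrow\ra_7$.
\end{theorem}

\begin{theorem}\label{rational}
The variety $\FH$ is rational.
\end{theorem}

We measure degrees on $S$ with $H:=C-e$. The key point is Lemma \ref{gap}: if $\Pic(S)=\Lambda_7$, then every irreducible curve other than the $N_i$ has degree at least $5$. By Saint-Donat's theorem, $S\subset \PP^5$ is then an intersection of quadrics. The class $2H-C$ has degree $4$, hence is not effective, while $R$ has degree $5$, hence is irreducible. It follows that \emph{every} curve $D\in|C|$, smooth or not, determines $S$. Taking $D$ smooth shows that $\chi_7$ is generically injective, and taking $D=R+N_1+\cdots+N_7$ shows the same for $\FH\dashrightarrow\ra_7$. In both cases source and target have equal dimension.

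\vskip 4pt

The net of quadrics through a Prym-canonical curve and the quintic with seven chords are due to Farkas and Verra, in \cite{FV1} and \cite{FV2} respectively. The Cauchy--Schwarz inequality is used in \cite[\S 1]{FV1} to exclude elliptic cubics, and related numerical arguments for Nikulin surfaces of non-standard type appear in \cite[\S 4]{KLV2}. Our contribution is to bound the degree of all curves at once, so that both birationality statements become cases of one reconstruction statement. This removes the following steps from the earlier proofs.
\begin{itemize}
\item For $\chi_7$, the argument of \cite{FV1} uses the very ampleness results of \cite{GS} and two theorems of Green and Lazarsfeld, on projective normality \cite{GL1} and on the Clifford index of $K3$ sections \cite{GL2}.
\item For unirationality, \cite{FV2} analyses the possible components of $R$ and then builds a surface from seven general chords. One has to relate quadrics through $R$ to plane cubics, show that a base locus is smooth, and find an eighth line. We never have to construct a surface.
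\item For Theorem \ref{rational}, \cite{FV2} descends a $\PP^5$-bundle to $\Sym^7(\PP^2)/PGL(3)$ and applies Katsylo's theorem that this quotient is rational. In Section 3 we keep only the elementary first step of Katsylo's method, and then write down the invariants.
\end{itemize}

A $\PP^7$-bundle means here a smooth projective morphism with fibres $\PP^7$. The introduction of \cite{FV2} also describes the bundle as Zariski locally trivial. This holds generically after pulling back to $\FH$, which is all that unirationality requires. Section 4, which is not used in the proofs, shows that it fails for $p_7$ itself.

\section{Curves of low degree on Nikulin surfaces}

We use the following standard facts on moduli. The space $\cR_7$ is irreducible of dimension $18$. The space $\FN{7}$ is irreducible of dimension $11$, and its very general point satisfies $\Pic(S)=\Lambda_7$, see \cite[\S 3]{Do} and \cite[\S 2]{vGS}. We also use Saint-Donat's description of projective models, in the following form.

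\begin{theorem}[{\cite[3.2, 5.2, 6.1, 7.2, 8.1]{SD}}]\label{sd}
Let $H$ be an ample class with $H^2=8$ on a $K3$ surface $S$. Suppose that $H\cdot Y\geq 5$ for every irreducible curve $Y$ of positive arithmetic genus. Then $|H|$ embeds $S$ in $\PP^5$ as a complete intersection of three quadrics.
\end{theorem}

Indeed, for $H^2=8$ each exceptional case in \cite{SD} involves a curve of genus one and degree at most $3$, or a curve $B$ of genus two with $H\equiv 2B$, which has degree $4$.

\vskip 4pt

Let $(S,C,e)$ be a Nikulin surface of genus $7$ and put $H:=C-e$. Then
$$C^2=H\cdot C=12,\qquad H^2=8,\qquad H\cdot N_i=1.$$

\begin{lemma}\label{gap}
If $\Pic(S)=\Lambda_7$, then $H\cdot Y\geq 5$ for every irreducible curve $Y\subset S$ different from $N_1,\ldots,N_8$.
\end{lemma}

\begin{proof}
Write $Y\equiv aC-\sum b_iN_i$, where $a\in\mathbb Z$ and $2b_i=Y\cdot N_i\geq 0$. The class $aC\equiv Y+\sum b_iN_i$ is that of a non-zero effective $\mathbb Q$-divisor, so $a\geq 1$. From $Y^2\geq -2$ we get $\sum b_i^2\leq 6a^2+1$, whence
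$$\Bigl(\sum b_i\Bigr)^2\leq 8\sum b_i^2\leq 48a^2+8<(8a)^2.$$
Therefore $H\cdot Y=12a-\sum b_i>4a\geq 4$.
\end{proof}

\begin{proposition}\label{general}
A general Nikulin surface of genus $7$ has the following properties.
\begin{enumerate}
\item[(i)] $|H|$ embeds $S$ in $\PP^5$ as a complete intersection of three quadrics.
\item[(ii)] The class $2H-C$ is not effective.
\item[(iii)] For each $i$, the system $|C-\sum_{j\neq i}N_j|$ consists of one smooth rational quintic.
\end{enumerate}
\end{proposition}

\begin{proof}
These conditions are open in families, so we may assume $\Pic(S)=\Lambda_7$. By Lemma \ref{gap} and the Nakai criterion $H$ is ample, and Theorem \ref{sd} gives (i).

An effective divisor $G$ with $G\cdot C\neq 0$ has a component other than the $N_i$. Hence $H\cdot G\geq 5$, with equality only if $G$ is reduced and irreducible. The classes in (ii) and (iii) all have intersection $12$ with $C$. Since $2H-C$ has degree $4$, we get (ii). The class in (iii) has square $-2$ and degree $5$, so it is effective by Riemann--Roch. Any member is reduced and irreducible of square $-2$, hence smooth, rational and alone in its linear system.
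\end{proof}

We record why a general Nikulin surface has no automorphisms, so that the fibre of $p_7$ is $|C|$ and not a quotient of it. Let $\Pic(S)=\Lambda_7$ and let $\sigma$ be an automorphism of $(S,C,e)$. The transcendental lattice $T$ has odd rank, so its only Hodge isometries are $\pm1$, see \cite[Corollary 3.3.5]{H}. Thus $\sigma$ acts by the same sign on $T$ and on $T^{\vee}/T\cong\Lambda_7^{\vee}/\Lambda_7$. The sign is $+1$, because $C/12$ is fixed. The elements $(N_i+N_j)/2$ of $\Lambda_7^{\vee}/\Lambda_7$, for $i<j$, are distinct, so $\sigma$ preserves each $N_i$. It therefore acts trivially on $H^2(S,\mathbb Z)$, and is the identity by \cite[Proposition 15.2.1]{H}.

\vskip 4pt

Fix a smooth dense open set $\U\subset\FN{7}$ of Nikulin surfaces which have no automorphisms and satisfy (i)--(iii). It carries a universal surface, and $p_7$ is a bundle over $\U$ with fibres $|C|\cong\PP^7$. We regard the surfaces in $\U$ as embedded by $|H|$, so the $N_i$ are lines.

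\begin{proposition}\label{recon}
Let $(S,C,e)$ and $(S',C',e')$ belong to $\U$, and let $D\in|C|$ and $D'\in|C'|$ be arbitrary. Then $D$ spans $\PP^5$, and $S$ is the intersection of the quadrics containing $D$. Every projectivity carrying $D$ to $D'$ induces an isomorphism $(S,C,e)\cong(S',C',e')$.
\end{proposition}

\begin{proof}
Since $H\cdot(H-C)<0$, no hyperplane contains $D$. By (ii), every quadric containing $D$ contains $S$, and by (i) these quadrics cut out $S$. A projectivity carrying $D$ to $D'$ thus carries $S$ to $S'$. It respects the classes $C\equiv D$ and $H$, hence also $e=C-H$.
\end{proof}

We apply this twice. Each time we use that an injective morphism between irreducible complex varieties of the same dimension is birational.

\vskip 6pt

\noindent\emph{Proof of Theorem \ref{nodal}.}
Let $\widehat{\U}\subset\FH$ be the preimage of $\U$. For a point of $\widehat{\U}$, let $R$ be the quintic given by (iii) for $i=8$, and put
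\begin{equation}\label{D0}
D_0:=R+N_1+\cdots+N_7\in|C|.
\end{equation}
For $i\leq 7$ we have $R\cdot N_i=2$, so the line $N_i$ is the span of the length two scheme $N_i\cap R$. Hence $R$ has the same span as $D_0$, namely $\PP^5$, and is a rational normal curve.

Let $\Z\rightarrow\widehat{\U}$ be the principal $PGL(2)$-bundle of isomorphisms $u:\PP^1\rightarrow R$. It is smooth of pure dimension $14$. We claim that the equivariant morphism
$$\psi:\Z\longrightarrow\Sym^7(\PP^2),\qquad (S,C,e,N_8,u)\mapsto\{u^*N_1,\ldots,u^*N_7\}$$
is injective. Suppose two points, with parametrizations $u$ and $u'$, have the same image. The isomorphism $u'\circ u^{-1}:R\rightarrow R'$ of rational normal curves extends to a projectivity. This projectivity matches the two sets of seven chords, so it carries $D_0$ to $D_0'$. By Proposition \ref{recon} it is an isomorphism of Nikulin surfaces. It takes $u$ to $u'$ and the remaining line $N_8$ to $N_8'$, which proves the claim.

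The target of $\psi$ is irreducible of dimension $14$, so every component of $\Z$ dominates it. By injectivity there is only one component, and $\psi$ is birational. Dividing by $PGL(2)$ gives the theorem.
\hfill$\Box$

\vskip 6pt

By Proposition \ref{recon}, the inverse map sends a rational normal quintic with seven general chords to the intersection of the quadrics containing their union. It is therefore the map of \cite[Theorem 1.2]{FV2}.

\vskip 6pt

\noindent\emph{Proof of Theorem \ref{main}.}
Let $(S,C,e)\in\U$ and let $D\in|C|$ be smooth. The bundle $e_D$ is non-trivial. Otherwise $D$ would split, in the double cover of $S$ branched along $\sum N_i$, into two disjoint curves of positive square, against the Hodge index theorem. Thus $\OO_D(1)=K_D\otimes e_D$ has exactly six independent sections. As $D$ spans $\PP^5$, it is embedded by the complete system $|K_D\otimes e_D|$. Any isomorphism between two Prym curves arising in this way is therefore induced by a projectivity. By Proposition \ref{recon}, the map $\chi_7$ is injective on the smooth curves over $\U$. Since $\dim\PN{7}=11+7=\dim\cR_7$, it is birational.

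By Theorem \ref{nodal}, the rational variety $(\PP^2)^7$ dominates $\FH$, so $\FH$ and $\FN{7}$ are unirational. The curves (\ref{D0}) form a divisor $\mathcal D_0$ on the universal surface $\pi:\mathcal S\rightarrow\widehat{\U}$. The pull-back of $\PN{7}$ to $\widehat{\U}$ is thus the projectivization of the rank $8$ vector bundle $\pi_*\OO_{\mathcal S}(\mathcal D_0)$. We obtain a dominant map $\FH\times\PP^7\dashrightarrow\cR_7$ of degree $8$, so $\cR_7$ is unirational.
\hfill$\Box$

\section{Configurations of seven points and binary forms}

Let $V_d$ be the space of binary forms of degree $d$, so that $\PP^2=\PP(V_2)$. The next lemma is known. The idea of describing seven points as the zeros of a section of a homogeneous bundle is used by Katsylo, see \cite[\S 2.2.4]{Bo}.

\begin{lemma}\label{seven}
There is a $PGL(2)$-equivariant birational map
$$\PP(V_2\oplus V_4\oplus V_6)\dashrightarrow\Sym^7(\PP^2).$$
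\end{lemma}

\begin{proof}
Put $E:=T_{\PP^2}(1)$. The Euler sequence and the Clebsch--Gordan formula give
$$H^0(E)\cong\bigl(V_2\otimes\Sym^2V_2\bigr)/V_2\cong V_2\oplus V_4\oplus V_6.$$
The bundle $E$ is globally generated with $c_2(E)=7$, so a general section vanishes on a reduced set $Z$ of seven points. Its Koszul complex, tensored with $E$, reads
$$0\longrightarrow\Omega^1_{\PP^2}(-1)\longrightarrow E^{\vee}\otimes E\longrightarrow\I_Z\otimes E\longrightarrow 0.$$
Since $T_{\PP^2}$ is simple and $H^1(\Omega^1_{\PP^2}(-1))=0$, we get $h^0(\I_Z\otimes E)=1$. Taking zeros is therefore a generically injective map between two varieties of dimension $14$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{rational}.}
By Theorem \ref{nodal} and Lemma \ref{seven}, the space $\FH$ is birational to the quotient of $V_2\oplus V_4\oplus V_6$ by $PGL(2)\times\mathbb C^*$. A general triple of forms can be brought to the shape
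$$\Bigl(xy,\ \ \sum_{k=-2}^{2}a_kx^{2+k}y^{2-k},\ \ \sum_{k=-3}^{3}b_kx^{3+k}y^{3-k}\Bigr),$$
uniquely up to the stabilizer of $xy$. This stabilizer is generated by the diagonal torus, which acts on $a_k$ and $b_k$ with weight $k$, and by the involution $\tau:f(x,y)\mapsto -f(y,-x)$. Consider the eleven monomials
$$a_0,\quad b_0,\quad a_1a_{-1},\quad \frac{a_2}{a_1^2},\quad\frac{a_{-2}}{a_{-1}^2},\quad\frac{b_k}{a_1^k},\quad\frac{b_{-k}}{a_{-1}^k}\qquad(k=1,2,3).$$
They have weight zero and, together with $a_1$, generate the field of all rational functions in the twelve coefficients. So they freely generate the field of torus invariants. The involution $\tau$ permutes them up to sign. Their linear span thus has a basis $u_1,\ldots,u_r,v_1,\ldots,v_s$ with $\tau u_i=u_i$ and $\tau v_j=-v_j$. The field of invariants of the stabilizer is
$$\mathbb C(u_1,\ldots,u_r,\,v_1^2,\,v_1v_2,\ldots,v_1v_s),$$
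which is purely transcendental.
\hfill$\Box$

\section{The failure of Zariski local triviality}

We finish by explaining why we passed to $\FH$ before trivializing the bundle. The obstruction is a Brauer class, whose analogue for ordinary polarized $K3$ surfaces is studied, also by specialization, in \cite{PI}.

\begin{proposition}
The map $p_7:\PN{7}\rightarrow\FN{7}$ has no rational section. In particular, it is not Zariski locally trivial over any non-empty open set.
\end{proposition}

\begin{proof}
The moduli stack of Nikulin surfaces of genus $7$ is smooth, being locally the deformation space of a $K3$ surface together with the lattice $\Lambda_7$. Hence the universal surface over it is smooth as well. A rational section of $p_7$ would give, after taking the closure, a Cartier divisor on the universal surface. The associated line bundle has class $C$ on the general fibre, hence on every fibre. So for \emph{every} Nikulin surface of genus $7$, the automorphism group of $(S,C,e)$ would act on the line bundle $\OO_S(C)$. We exhibit a surface for which this is impossible.

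Let $S$ be the Kummer surface of a product $A_1\times A_2$ of elliptic curves. Let $F_i$ be the fibre class of $S\rightarrow A_i/\pm1\cong\PP^1$. Then $F_1\cdot F_2=2$, so $C:=F_1+3F_2$ is nef of square $12$, and it is orthogonal to the sixteen exceptional curves. The second fibration has four singular fibres, each consisting of four exceptional curves and a double component $\Gamma_k\cong A_1/\pm1$. Let $N_1,\ldots,N_8$ be the exceptional curves in the first two of these fibres. Their sum is $2e$, where $e:=F_2-\Gamma_1-\Gamma_2$.

A non-empty even set of disjoint smooth rational curves on a $K3$ surface has $8$ or $16$ elements \cite{Ni}, so $\mathfrak N$ is primitive in $\Pic(S)$. Since $\Gamma_3\cdot C=1$ and $\Gamma_3\cdot N_i=0$, the lattice $\Lambda_7$ is primitive too. Thus $(S,C,e)$ is a Nikulin surface of genus $7$.

The group $A_1[2]\cong(\mathbb Z/2)^2$ acts on $(S,C,e)$ by translations. It preserves $\Gamma_3\cong\PP^1$ and acts faithfully on it. An action on $\OO_S(C)$ would restrict to one on $\OO_{\Gamma_3}(C)=\OO_{\PP^1}(1)$, and so lift this subgroup of $PGL(2)$ to $GL(2)$. But a finite abelian subgroup of $GL(2)$ is diagonalizable, so its image in $PGL(2)$ is cyclic. This is a contradiction.
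\end{proof}

\end{document}
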